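\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\Sone}{\mathbb S^1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\g}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Step}[1]{\smallskip\noindent\textit{Step #1.}}
\DeclareMathOperator{\Uni}{Uni}
\DeclareMathOperator{\Pos}{Pos}
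\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}

\title[Regular singular ends]{Regular Singular Ends of Constant Mean Curvature Surfaces and Harmonic Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the asymptotics of a harmonic map of a punctured disk whose generalized Weierstrass potential has a regular singularity. For every simply connected compact symmetric target, such a potential exists if and only if the map converges exponentially to a harmonic cylinder of finite type. Nothing is assumed about the residue or the monodromy of the potential. For constant mean curvature ends in $\R^3$ the approximation holds to every order, and the trace of the monodromy decides whether the end is asymptotically Delaunay.
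\end{abstract}

\maketitle

\section*{Introduction}

By the theorem of Korevaar, Kusner and Solomon~\cite{KKS}, a properly embedded annular end of nonzero constant mean curvature (CMC) converges to a Delaunay surface. Immersed ends are far more varied. In the generalized Weierstrass representation of Dorfmeister, Pedit and Wu~\cite{DPW}, an end corresponds to a singular point of a linear differential equation with a loop parameter, and one would like to read the shape of the end from the nature of this point.

Kilian, Rossman and Schmitt~\cite{KRS} proved that the end is asymptotically Delaunay under two hypotheses: the singular point is a simple pole whose residue is that of a Delaunay surface, and the solution of the equation has unitary monodromy. For families of small weight, Raujouan~\cite{Raujouan} made the convergence uniform, with rate $|z|^\alpha$ for every $\alpha<1$. This is used in Traizet's construction of $n$-noids~\cite{Traizet}. Perturbations of Delaunay type potentials have also been used to construct minimal Lagrangian cylinders in $\C P^2$~\cite{DM}.

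We treat an arbitrary regular singular point. Both hypotheses are removed, the target $\mathbb S^2$ of the Gauss map is replaced by a symmetric space, and the one remaining hypothesis is shown to be necessary. The precise form of the following statement is Theorem~\ref{thm:main1}.

\begin{theorem*}
A harmonic map from a punctured disk to a simply connected compact symmetric space is generated by a potential with a regular singularity if and only if it is exponentially $C^\infty$-asymptotic to a harmonic cylinder of finite type.
\end{theorem*}

For CMC surfaces we obtain more (Theorems~\ref{thm:main2} and~\ref{thm:delaunay}).

\begin{theorem*}
Let $f$ be a conformal CMC immersion of a punctured disk into $\R^3$ which does not extend smoothly over the puncture. Then $f$ is generated by a potential with a regular singularity if and only if its metric is comparable to $|dz/z|^2$. In this case, in a suitable coordinate $z$, for every $N$ there is a CMC cylinder of finite type which differs from $f$ by $O(|z|^N)$. The end is asymptotically Delaunay exactly when its monodromy has the trace of a Delaunay monodromy, and then the convergence is exponential.
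\end{theorem*}

The last assertion recovers the Delaunay asymptotics of~\cite{KRS}, with a rate. Finite type cylinders cannot be avoided in general: every one of them occurs, even for a Delaunay potential (Remark~\ref{rem:wente}).

The proof is modeled on the nilpotent orbit theorem of Schmid~\cite{Schmid}. We single out a logarithm $L$ of the monodromy, show that the frame $F$ untwisted by $z^{-L}$ has a limit $V$ modulo positive loops, and take $z^LV$ as the model. As in~\cite{KRS}, the error is then conjugated by the positive Iwasawa factor of the model, whose growth is governed by a harmonic function $\tau$. There $\tau$ is computed from elliptic integrals. Here it is defined by a Dirichlet problem on the spectral curve, and the growth estimate comes from the maximum principle. The logarithm is normalized so that $\tau$ vanishes over $\lambda=0$. On small $\lambda$-circles the growth is therefore too slow to matter.

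That the model is of finite type extends a theorem of Dorfmeister and Haak~\cite{DH} on dressed cylinders with periodic metric. Bounded solutions of the sinh-Gordon equation on a \emph{full} cylinder are known to be of finite type, by the method of Pinkall and Sterling; see~\cite{PS,HKS}.

\section*{The generalized Weierstrass representation}

\subsection*{Loops and their factorizations}
Let $G$ be a compact, connected, simply connected Lie group with an involution $\sigma$. Its fixed group $K$ is connected, and we write $\g=\mathfrak k\oplus\mathfrak p$. We realize $G\subset\SU_n$ so that $\sigma$ is conjugation by a unitary matrix $s$, and we fix an Iwasawa decomposition $K^\C=K\mathcal B$. For $0<r\le1$ put
\[
\cC_r=\{|\lambda|=r\},\quad \cD_r=\{|\lambda|<r\},\quad \cD_r^*=\cD_r\setminus\{0\},\quad \cA_r=\{r<|\lambda|<1/r\},
\]
and let $X^*(\lambda)=\overline{X(1/\bar\lambda)}^{\,t}$. Unless stated otherwise, $r<1$. We write $\cO$ for the ring of germs of holomorphic functions at $\lambda=0$, and $\cM$ for its field of fractions.

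A \emph{loop} is a real analytic map $X:\cC_r\to\GL_n(\C)$. It is \emph{positive} if it extends holomorphically to a map $\cD_r\to\GL_n(\C)$, \emph{unitary} if it extends holomorphically to $\cA_r$ with $X^*=X^{-1}$, and \emph{twisted} if $X(-\lambda)=sX(\lambda)s^{-1}$. We write $X\sim Y$ if $X^{-1}Y$ is positive. A positive unitary loop is constant. Let $\Lambda_r$ be the group of twisted loops with values in $G^\C$.

By McIntosh's theorem~\cite{McIntosh}, in the form of~\cite[Theorem 2.1]{BP}, each $X\in\Lambda_r$ factors uniquely in $\Lambda_r$ as $X=\Uni X\cdot\Pos X$, with $\Uni X$ unitary, $\Pos X$ positive, and $\Pos X(0)\in\mathcal B$. The same holds for untwisted loops in $\SL_n(\C)$.

Loops are estimated in the norm $\|\sum X_k\lambda^k\|_r=\sum\|X_k\|r^k$, which is controlled by the supremum over any fixed neighborhood of $\cC_r$. By the inverse function theorem, the Iwasawa factors are real analytic functions of $X$ near $I$ in this norm. Likewise $X$ near $I$ has a unique Birkhoff factorization $X=X_-X_+$, holomorphic in $X$, with $X_+$ positive, $X_-$ holomorphic and invertible outside $\cC_r$, and $X_-(\infty)=I$. For a unitary loop $E$ near $I$, the norm $\|E-I\|_r$ controls $E-I$ on $\cA_r$, by reflection and the maximum principle.

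\subsection*{Frames and potentials}
Put $\zeta=x+iy=\log z$. The universal cover of a punctured disk is a half-plane $\HH=\{x<x_0\}$, and we decrease $x_0$ whenever convenient. The notation $O^\infty(e^{\delta x})$ means that a quantity and each of its derivatives in $x,y$ is $O(e^{\delta x})$. For maps to $G/K$ it refers to an equivariant embedding in Euclidean space.

We recall the following from~\cite{DPW,BP}. An \emph{extended frame} is a smooth map $F$ from $\HH$ to the unitary loops in $\Lambda_r$ such that
\[
F^{-1}dF=\lambda^{-1}\alpha'+\alpha_0+\lambda\alpha'',
\]
with $\alpha'$ of type $(1,0)$ and $\alpha''$ of type $(0,1)$. Then $\varphi=F|_{\lambda=1}K$ is harmonic. Every lift to $G$ of a harmonic map is the value at $\lambda=1$ of an extended frame, which is unique up to a constant left factor. We call $F$ \emph{closed}, with \emph{monodromy} $M$, if $M$ is a unitary loop and
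\[
F(\zeta+2\pi i)=M\,F(\zeta)\,k(\zeta),\qquad k(\zeta)\in K .
\]
If $\varphi$ is defined on the punctured disk, then $F$ is closed with $M(1)=I$.

A \emph{potential} is a form $\xi(z,\lambda)\,d\zeta$ on the punctured disk, twisted and $\g^\C$-valued, with $\lambda\xi$ holomorphic in $z$ and in $|\lambda|\le r$. A \emph{holomorphic frame} is a $\Lambda_r$-valued solution of $\Phi_\zeta=\Phi\xi$. The potential \emph{generates} $F$, and $\varphi$, if $\Phi\sim F$ for some holomorphic frame $\Phi$. It has a \emph{simple pole} if $\xi$ is holomorphic at $z=0$, and its \emph{residue} is then $\xi(0,\lambda)$. It has a \emph{regular singularity} if, for each $\lambda\in\cD_r^*$, the solutions have \emph{moderate growth}: they are bounded on each horizontal strip by a power of $1/|z|$. Simple poles are regular singularities.

A constant unitary left factor moves $\varphi$ by an isometry, so we may assume $F(\zeta_0)=I$ at some point. Then $F$ and $M$ are holomorphic on $\C^*$, the frame $\Phi$ is holomorphic on $\cD_r^*$, and $r$ may be decreased freely.

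A frame, and its harmonic map, is \emph{of finite type} if up to a constant unitary factor on the left and a $K$-valued factor on the right it is
\[
\Uni\exp(\zeta\lambda^{d-1}\eta),\qquad \eta=\textstyle\sum_{|k|\le d}\eta_k\lambda^k,
\]
with $d$ odd and $\eta$ twisted and $\g$-valued on $\Sone$. This is the Symes formula for the maps with a polynomial Killing field~\cite{BP}. We allow any $\eta$, including $0$. A \emph{cylinder} is a map defined on $\C/2\pi i\Z$.

\part{Finite type asymptotics}

\section*{Outline of results}
Section~\ref{sec:frame} constructs the logarithm $L$ and the limit $V$ (Proposition~\ref{prop:limit}). Section~\ref{sec:model} shows that the resulting model is of finite type, and bounds its positive factor (Corollary~\ref{cor:growth}). Section~\ref{sec:asymptotics} deduces the convergence of frames (Theorem~\ref{thm:frames}) and proves the converse.

In Sections~\ref{sec:frame} and~\ref{sec:model}, $F$ is a closed extended frame with monodromy $M$ and $F(\zeta_0)=I$. It is generated by a potential with a regular singularity, and $\Phi\sim F$ is the holomorphic frame. The radius $\rho>0$ is decreased finitely many times.

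\section{The frame at a regular singularity}\label{sec:frame}

\subsection{Making the monodromy unitary}
The monodromy $M_\Phi$ of $\Phi$ need not be unitary. On a finite cover it can be exchanged for that of $F$, without losing moderate growth.

\begin{lemma}\label{lem:unitary}
There are an integer $m\ge1$ and a holomorphic map $\Psi:\HH\times\cD_\rho^*\to\SL_n(\C)$, of moderate growth for each $\lambda$, such that $F^{-1}\Psi$ is holomorphic at $\lambda=0$ and $\Psi(\zeta+2\pi im)=M^m\Psi(\zeta)$.
\end{lemma}

\begin{proof}
Let $\cR$ be the set of germs $X$, holomorphic in a punctured neighborhood of $\lambda=0$, such that $F(\zeta)^{-1}XF(\zeta)$ is holomorphic at $0$ for all $\zeta$. Taking $\zeta=\zeta_0$ shows that $\cR$ is a subalgebra of $\gl_n(\cO)$, so it is a free $\cO$-module of finite rank. Since $F(\zeta+2\pi i)\sim MF(\zeta)\sim M_\Phi F(\zeta)$, the maps
\[
\vartheta(X)=MXM_\Phi^{-1},\qquad \theta(X)=M_\Phi XM_\Phi^{-1}
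\]
are $\cO$-linear bijections of $\cR$. They satisfy $\vartheta(XY)=\vartheta(X)\theta(Y)$.

Choose $m$ so that the eigenvalues of $\vartheta^m$ and $\theta^m$ on $\cR/\lambda\cR$ generate a torsion-free group $\Gamma\subset\C^*$. Choose a homomorphism $\ell:\Gamma\to\C$ with $e^{\ell(\gamma)}=\gamma$. Define $\log\vartheta^m$ and $\log\theta^m$ by the holomorphic functional calculus, with the branches given by $\ell$, and put $\vartheta_t=\exp(t\log\vartheta^m)$, $\theta_t=\exp(t\log\theta^m)$. Then
\[
\vartheta_t(XY)=\vartheta_t(X)\,\theta_t(Y)\qquad\text{for all }t\in\C .
\]
Indeed, modulo any power of $\lambda$ both sides are exponential polynomials in $t$, with exponents in $\ell(\Gamma)$. They agree on $\Z$, and $\exp$ is injective on $\ell(\Gamma)$, so they are equal.

Hence $g(t)=\vartheta_t(I)\in\cR$ has the inverse $\theta_t\vartheta_{-t}(I)\in\cR$. Both are holomorphic on $\C\times\cD_\rho$ and grow at most exponentially in $t$. Moreover $g(t+1)=M^mg(t)M_\Phi^{-m}$, so $\det g$ has period $1$. Take $\Psi=g(\zeta/2\pi im)\,\Phi$, with its first column divided by $\det g$.
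\end{proof}

\subsection{The $z^AP$ decomposition}
Put $w=e^{\zeta/m}$. We need the Frobenius method, with control of the dependence on $\lambda$ at $0$. For the classical facts used here see~\cite{vdPS}.

\begin{lemma}\label{lem:zap}
There are $A\in\gl_n(\cM)$, a discrete set $\mathcal S\subset\cD_\rho^*$ and a holomorphic map $C:\cD_\rho^*\setminus\mathcal S\to\GL_n(\C)$ with the following properties. No two eigenvalues of $mA$ differ identically by a nonzero integer. For every $N$ there is $S\in\GL_n(\cM[w,w^{-1}])$ such that, for small $\lambda\ne0$ outside $\mathcal S$,
\[
\Psi=C\,e^{\zeta A}P(w)\,S(w),\qquad P=I+O(w^N),
\]
with $P$ holomorphic in $(w,\lambda)$. In particular $M^m=Ce^{2\pi imA}C^{-1}$.
\end{lemma}

\begin{proof}
\Step1 The map $\lambda\Psi^{-1}\Psi_\zeta$ is holomorphic in $w\neq0$ and $\lambda\in\cD_\rho$. For each $\lambda\ne0$ it has at most a pole at $w=0$. One bound on the order holds for uncountably many $\lambda$, and hence for all $\lambda$. So $\Psi$ solves a system with coefficients in $\cM((w))$.

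This system has a cyclic vector, which by truncation we take in $\cM[w]^n$. The coefficients of the associated monic scalar equation in $w\partial_w$ are quotients of convergent series. Their orders at $w=0$ do not change when $\lambda$ is given a small nonzero value. By the criterion of Fuchs for that value, they lie in $\cM[[w]]$. Thus a gauge in $\GL_n(\cM((w)))$ produces a simple pole.

If two eigenvalues of the residue differ by a nonzero integer, they are roots of different irreducible factors of its characteristic polynomial over $\cM$. Gauging by $w^{\pm1}$ on the primary component of one factor shifts its roots by $1$. Finitely many such shearings remove all nonzero integer differences.

By column reduction, the total gauge is $S_0^{-1}S_1$ with $S_0\in\GL_n(\cM[w,w^{-1}])$ and $S_1\in\GL_n(\cM[[w]])$. Omitting $S_1$ only conjugates the residue. So $\Psi S_0^{-1}$ solves a convergent system $(A+O(w))\,d\zeta$, with $A$ as required.

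\Step2 Let $\mathcal S$ be the set where two eigenvalues of $mA$ differ by a nonzero integer. Off $\mathcal S$ the Frobenius method gives $\Psi=Ce^{\zeta A}P_0S_0$, with $P_0(0)=I$ and $P_0$ holomorphic. The recursion shows that the Taylor coefficients of $P_0$ in $w$ lie in $\gl_n(\cM)$. Since $\det\Psi=1$ and $\det S_0$ is a monomial in $w$, we have $\det P_0=1$. The group $\SL_n(\cM[w]/w^N)$ is generated by elementary matrices, so there is $S_N\in\SL_n(\cM[w])$ congruent to $P_0$ modulo $w^N$. Take $P=P_0S_N^{-1}$ and $S=S_NS_0$.
\end{proof}

\subsection{The normalized logarithm}
Let $\cX\to\C^*$ be the Riemann surface of the splitting field of the characteristic polynomial of $M$. It is a connected finite Galois cover, possibly branched. The distinct eigenvalues $\nu_1,\dots,\nu_l$ of $M$ are holomorphic functions on $\cX$. Since $M$ is unitary on $\Sone$, we have $\prod_j(M-\nu_j)=0$, and
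\[
M=\sum_j\nu_j\Pi_j,\qquad \Pi_j=\prod_{i\ne j}\frac{M-\nu_i}{\nu_j-\nu_i}.
\]
The eigenvalues of $A$ are convergent Puiseux series in $\lambda$. So by Lemma~\ref{lem:zap} the components of $\cX$ over $\cD_\rho^*$ are punctured disks, and we add their \emph{centers} to $\cX$. On each of these disks, $\frac1{2\pi i}\log\nu_j$ has a meromorphic branch.

Let $\cX_1$ be the compact part of $\cX$ over $|\lambda|\le1$. Each of its components has nonempty boundary. By the solvability of the Dirichlet problem, there is a unique harmonic function $h_j$ on $\cX_1$ minus the centers which vanishes on $\partial\cX_1$, and for which $h_j-\Real\frac1{2\pi i}\log\nu_j$ is bounded near the centers. On each disk define a meromorphic function $\mu_j$ and a real constant $t_j$ by the conditions
\begin{equation}\label{eq:mu}
\nu_j=e^{2\pi i(\mu_j+t_j)},\qquad \tau_j:=\Real\mu_j-h_j\ \text{ vanishes at the center.}
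\end{equation}
The function $\mu_j$ does not depend on the branch of the logarithm. Put
\[
L=\sum_j\mu_j\Pi_j,\qquad
\mathfrak t=\Bigl\{c\in\C^l:\ \sum a_jc_j=0\text{ for all }a\in\Z^l\text{ with }\prod\nu_j^{a_j}\equiv1\Bigr\}.
\]

\begin{lemma}\label{lem:log}
The vector $(\mu_j)$ takes values in $\mathfrak t$. The map $L$ descends to a twisted $\g^\C$-valued meromorphic map on $\cD_\rho^*$. Moreover $L=C(A-T)C^{-1}$, where $T\in\gl_n(\cM)$ commutes with $A$ and is diagonalizable with constant real eigenvalues.
\end{lemma}

\begin{proof}
Suppose $\prod\nu_j^{a_j}\equiv1$. Then $\sum a_j\mu_j$ is a real constant on every disk. So $\sum a_jh_j$ is a bounded harmonic function with boundary values $0$, and it vanishes. Hence $\sum a_j\mu_j=\sum a_j\tau_j$, which is $0$ at the centers. This proves the first assertion.

For $\lambda$ outside a countable set, the multiplicative relations among the values of the $\nu_j$ are those which hold identically. Then $\{\sum c_j\Pi_j:c\in\mathfrak t\}$ is the Lie algebra of the Zariski closure of the group generated by $M(\lambda)$, and so lies in $\g^\C$. Deck transformations, and the lifts of $\lambda\mapsto-\lambda$, permute the $\nu_j$. By uniqueness they permute the $h_j$ and the $\mu_j$ in the same way. So $L$ descends and is twisted.

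Since $M^m=Ce^{2\pi imA}C^{-1}$, the matrix $A$ is generically diagonalizable, and its eigenspaces correspond under $C$ to those of $M^m$. If $\nu_i^m\equiv\nu_j^m$, then $\mu_i=\mu_j$ by the first assertion. So on each eigenspace of $A$, the matrix $C^{-1}LC$ is a scalar which differs from the eigenvalue of $A$ by a real constant. Thus $T=A-C^{-1}LC$ is a combination of the spectral projections of $A$ with constant real coefficients. It is single-valued, so it lies in $\gl_n(\cM)$.
\end{proof}

\subsection{The limit}
Call $r$ \emph{admissible} if it is sufficiently small, and $\cC_r$ avoids $\mathcal S$ and the points over which two of the $\nu_j$ agree.

\begin{lemma}\label{lem:lattice}
There is $\delta_0>0$ such that for every admissible $r$ there is a loop $Y$ in $\SL_n(\C)$ with
\begin{equation}\label{eq:limit}
e^{-\zeta L}F(\zeta)\sim Y+O(e^{\delta_0x}),
\end{equation}
uniformly in $y$, where the right side also has determinant $1$.
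\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:zap} with $N/m-1$ larger than all differences of eigenvalues of $T$. Near $\cC_r$,
\[
e^{-\zeta L}\Psi=C\,(e^{\zeta T}Pe^{-\zeta T})\,R=C\,(I+O(e^x))\,R,\qquad R:=e^{\zeta T}S .
\]
The matrix $R$ does not depend on $r$. It is a finite sum $\sum e^{a\zeta}R_a$ with $a\in\R$ and $R_a\in\gl_n(\cM)$, and $\det R=c(\lambda)e^{a_0\zeta}$. So for some $d$ independent of $\zeta$,
\[
\lambda^d\cO^n\subset R(\zeta)\cO^n\subset\lambda^{-d}\cO^n .
\]
Let $W(\zeta)$ be the image of $R(\zeta)\cO^n$ in $\lambda^{-d}\cO^n/\lambda^d\cO^n$. It has the constant dimension $nd-\ord_0c$, and is spanned by the columns of the matrices $\lambda^kR$, $0\le k<2d$. Select columns which form a basis for generic $\zeta$. Their exterior product is a nonzero finite sum $\sum e^{a\zeta}\omega_a$ with real exponents, in which the smallest exponent dominates. Hence $W(\zeta)$ converges in the Grassmannian at a rate $O(e^{\delta_0x})$, uniformly in $y$. We take $\delta_0\le1$.

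The limit is invariant under multiplication by $\lambda$. So it is the image of $g_\infty\cO^n$ for a Laurent polynomial matrix $g_\infty$, with $\ord_0\det g_\infty=\ord_0c$. Projecting the columns of $g_\infty$ to $W(\zeta)$ gives Laurent polynomial matrices $g(\zeta)=g_\infty+O(e^{\delta_0x})$ whose columns lie in $R(\zeta)\cO^n$. For small $r$, the matrix $R^{-1}g$ is holomorphic in $|\lambda|\le r$, and neither $c$ nor $\det g_\infty$ has a zero in $0<|\lambda|\le r$. For $x\ll0$ the determinant of $R^{-1}g$ then has winding number $0$ on $\cC_r$. Hence $R\sim g$, and
\[
e^{-\zeta L}F\sim e^{-\zeta L}\Psi\sim Cg_\infty+O(e^{\delta_0x}).
\]
The left side has determinant $1$, so the determinant of the right side is a positive scalar loop. Divide the first column by it.
\end{proof}

From now on, $\delta_0$ denotes any exponent for which~\eqref{eq:limit} holds for all admissible $r$.

\begin{proposition}\label{prop:limit}
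For every admissible $r$ there are a unitary loop $V\in\Lambda_r$ and a holomorphic map $Q:\HH\to\Lambda_r$ such that
\[
F\sim e^{\zeta L}\,V\,Q(\zeta),\qquad Q=I+O^\infty(e^{\delta_0x}).
\]
\end{proposition}

\begin{proof}
Let $U$ be the unitary factor of $Y$ among the untwisted loops in $\SL_n(\C)$. By~\eqref{eq:limit} and the Iwasawa factorization near $I$, the loop $e^{-\zeta L}F\in\Lambda_r$ is equivalent to a unitary loop $U(I+O(e^{\delta_0x}))$. Therefore
\[
\Uni(e^{-\zeta L}F)=U\,(I+O(e^{\delta_0x}))\,u(\zeta),\qquad u(\zeta)\in\SU_n .
\]
Choose a sequence with $x\to-\infty$ along which $u$ converges, and let $V\in\Lambda_r$ be the limit of the left side. Then $V^{-1}e^{-\zeta L}F\sim I+O(e^{\delta_0x})$. Let $Q=I+O(e^{\delta_0x})$ be the negative Birkhoff factor of the right side.

This is also the negative Birkhoff factor of $X=V^{-1}e^{-\zeta L}\Phi\in\Lambda_r$. So $Q$ is holomorphic in $\zeta$, and Cauchy's estimates bound its derivatives. By uniqueness $Q$ is twisted. The reductive group $G^\C$ is the stabilizer of a vector $v$ in a rational representation of $\GL_n(\C)$. The function $Q^{-1}v=(Q^{-1}X)v$ is holomorphic on both sides of $\cC_r$ and equals $v$ at $\infty$. So it is constant, and $Q$ takes values in $G^\C$.
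\end{proof}

\section{The model cylinder and its growth}\label{sec:model}

\subsection{The model}
Fix an admissible $r$ and put
\[
A_0=V^{-1}LV,\quad M_0=V^{-1}MV,\quad \Pi_j^0=V^{-1}\Pi_jV,\quad b_0=e^{-2\pi iA_0}M_0 .
\]
Let $e^{\zeta A_0}=F_0B_0$, $\zeta\in\C$, be the Iwasawa factorization. The \emph{model} is $\widehat F=VF_0$.

\begin{lemma}\label{lem:model}
The map $\lambda A_0$ extends holomorphically to $\cD_r$, and $b_0$ is positive. The loops $F_0$ and $M_0$ extend holomorphically to $\C^*$, and the $\Pi_j^0$ extend meromorphically to $\cX$, including the centers. The model is a closed extended frame with monodromy $M$.
\end{lemma}

\begin{proof}
Let $\Phi_1=Ve^{\zeta A_0}Q\sim F$. Then $\lambda\Phi_1^{-1}\partial_\zeta\Phi_1$ extends holomorphically to $\cD_r$, and it converges to $\lambda A_0$ as $x\to-\infty$. Likewise the loop
\[
\Phi_1(\zeta+2\pi i)^{-1}M\Phi_1(\zeta)=Q(\zeta+2\pi i)^{-1}\,b_0\,Q(\zeta)
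\]
is positive of determinant $1$, and converges to $b_0$. This proves the first sentence, so $A_0\,d\zeta$ is a potential. Since $e^{(\zeta+2\pi i)A_0}=M_0e^{\zeta A_0}b_0^{-1}$, the model is closed with monodromy $M$.

The unitary loops $F_0=e^{\zeta A_0}B_0^{-1}$ and $M_0=e^{2\pi iA_0}b_0$ extend to $\cD_r^*$, and by reflection to $\C^*$. The $\Pi_j^0$ are the spectral projections of $M_0$, so they are meromorphic away from the centers. Near a center, $A_0=\sum\mu_j\Pi_j^0$ and $b_0=\sum e^{2\pi it_j}\Pi_j^0$, and the pairs $(\mu_j,e^{2\pi it_j})$ are distinct. So the $\Pi_j^0$ are the spectral projections of the meromorphic matrix $A_0+cb_0$, for a generic constant $c$.
\end{proof}

\begin{lemma}\label{lem:finite}
The model is of finite type.
\end{lemma}

\begin{proof}
The subspace $\mathfrak z=\{\sum c_j\Pi_j^0:c\in\mathfrak t\}$ is abelian. As in Lemma~\ref{lem:log}, it lies in $\g^\C$, depends only on $\lambda$, and satisfies $\mathfrak z(-\lambda)=s\mathfrak z(\lambda)s^{-1}$. By Lemma~\ref{lem:model} it is spanned by meromorphic sections on $\cX$, so it extends to a holomorphic map from $\C$ to a Grassmannian. On $\Sone$ the $\Pi_j^0$ are hermitian, and $\mathfrak t$ is defined over $\R$. Hence $\mathfrak z(1/\bar\lambda)=\overline{\mathfrak z(\lambda)}^{\,t}$. So $\mathfrak z$ extends to $\C P^1$ and is an algebraic vector bundle.

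Near $0$, $\lambda A_0$ is a section of $\mathfrak z$. Choose a polynomial section $p$ with the same value at $0$, and let $\eta_1$ be the twisted part of $p/\lambda$. Then $\eta_1-A_0$ is holomorphic at $0$, and $\eta_1^*$ is also a section of $\mathfrak z$. For large odd $d$ put
\[
\eta=\lambda^{1-d}\eta_1-\lambda^{d-1}\eta_1^* .
\]
This is twisted, $\g$-valued on $\Sone$, and of degree at most $d$. The difference $\lambda^{d-1}\eta-A_0$ is holomorphic on $\cD_r$ and commutes with $A_0$. Hence $e^{\zeta A_0}\sim\exp(\zeta\lambda^{d-1}\eta)$.
\end{proof}

\subsection{Growth of the positive factor}

\begin{lemma}\label{lem:growth}
Let $p(\lambda)$ be a polynomial such that all $p\,\Pi_j^0$ are holomorphic on $\cX_1$. There is a constant $c$ such that, on $\cX_1$ minus the centers and for all $\zeta\in\C$,
\[
\|p\,F_0^{-1}\Pi_j^0\|\le c\,e^{-xh_j}|\nu_j|^{-y/2\pi},\qquad
\|p\,\Pi_j^0F_0\|\le c\,e^{xh_j}|\nu_j|^{y/2\pi}.
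\]
\end{lemma}

\begin{proof}
For fixed $\zeta$, the function
\[
\log\|p\,F_0^{-1}\Pi_j^0\|+xh_j+\frac y{2\pi}\log|\nu_j|
\]
is subharmonic away from the centers. Near a center we have $F_0^{-1}\Pi_j^0=e^{-\zeta\mu_j}B_0\Pi_j^0$, so by~\eqref{eq:mu} the function equals $\log\|p\,B_0\Pi_j^0\|-x\tau_j$. It is thus bounded above, and extends subharmonically. On $\partial\cX_1$ it equals $\log\|p\,\Pi_j^0\|$, which does not depend on $\zeta$. The maximum principle gives the first estimate. The second follows in the same way from $\Pi_j^0F_0=e^{\zeta\mu_j}\Pi_j^0B_0^{-1}$.
\end{proof}

The functions $\tau_j$ do not depend on $r$, and they vanish at the centers. So
\[
\varepsilon(r):=\max_j\ \sup_{|\lambda|\le2r}|\tau_j|\longrightarrow0\qquad(r\to0).
\]

\begin{corollary}\label{cor:growth}
We have $\|B_0^{\pm1}\|_r\le c\,e^{\varepsilon(r)|x|}$. The forms $F_0^{-1}dF_0$ and $dB_0\,B_0^{-1}$ are bounded on $\C$ with all their derivatives.
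\end{corollary}

\begin{proof}
Choose $p$ without zeros on $\cC_r$. In a neighborhood of $\cC_r$, Lemma~\ref{lem:growth} reads
\[
\|B_0\Pi_j^0\|\le c\,e^{x\tau_j},\qquad \|\Pi_j^0B_0^{-1}\|\le c\,e^{-x\tau_j}.
\]
Summing over $j$ gives the first assertion. It also follows that
\[
Z:=F_0^{-1}A_0F_0=B_0A_0B_0^{-1}=\sum_j\mu_j(B_0\Pi_j^0)(\Pi_j^0B_0^{-1})
\]
is bounded. The equation $Z\,d\zeta=F_0^{-1}dF_0+dB_0B_0^{-1}$ is the Iwasawa splitting in the loop algebra, so both terms are bounded linear functions of $Z$. Differentiating $dZ=[dB_0B_0^{-1},Z]$ repeatedly bounds all derivatives.
\end{proof}

\section{Asymptotics of harmonic maps}\label{sec:asymptotics}

\subsection{Convergence of frames}

\begin{theorem}\label{thm:frames}
Let $F$ be a closed extended frame generated by a potential with a regular singularity. Let $0<\delta<\delta_0$, with $\delta_0$ as in~\eqref{eq:limit}. For every sufficiently small admissible $r$, the model $\widehat F$ is a closed frame of finite type with the same monodromy as $F$, and there is $k:\HH\to K$ with
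\[
\widehat F^{-1}Fk=I+O^\infty(e^{\delta x})\qquad\text{uniformly on }\cA_r .
\]
\end{theorem}

\begin{proof}
Take $r$ with $2\varepsilon(r)<\delta_0-\delta$. By Proposition~\ref{prop:limit},
\[
F\sim VF_0B_0Q\sim\widehat F\,(B_0QB_0^{-1}).
\]
By Corollary~\ref{cor:growth}, $B_0QB_0^{-1}=I+O^\infty(e^{\delta x})$. The same then holds for its unitary factor $E$. The loop $k=F^{-1}\widehat FE\in\Lambda_r$ is unitary and positive, so it lies in $K$. The other assertions are Lemmas~\ref{lem:model} and~\ref{lem:finite}.
\end{proof}

\subsection{The characterization}

\begin{theorem}\label{thm:main1}
For a harmonic map $\varphi$ from a punctured disk to $G/K$, the following are equivalent.
\begin{enumerate}
\item[(i)] Near $z=0$, the map $\varphi$ is generated by a potential with a regular singularity.
\item[(ii)] There are $\delta>0$ and a harmonic cylinder $\widehat\varphi$ of finite type with $\varphi-\widehat\varphi=O^\infty(e^{\delta x})$.
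\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i). Since $M(1)=I$, the model frames a cylinder. Theorem~\ref{thm:frames} at $\lambda=1$, with the bounds of Corollary~\ref{cor:growth}, gives (ii). Now assume (ii).

\Step1 The cylinder $\widehat\varphi$ is generated by the constant potential $\lambda^{d-1}\eta\,d\zeta$. So Theorem~\ref{thm:frames} applies to it. After decreasing $\delta$ we may replace $\widehat\varphi$ by the cylinder framed by a model $VF_0$, with $r$ so small that $\delta'=\delta-2\varepsilon(r)>0$.

Then $\varphi$ has the lift $(VF_0)|_{\lambda=1}\,e^v$, for a unique small $v:\HH\to\mathfrak p$, and $v=O^\infty(e^{\delta x})$. Let $F$ be an extended frame for this lift, holomorphic on $\C^*$. The form $\beta=F^{-1}dF-F_0^{-1}dF_0$ is $O^\infty(e^{\delta x})$, and its $(0,1)$-part is a polynomial in $\lambda$.

Write $F_0(\zeta+2\pi i)=M_0F_0k$. Translation by $2\pi i$ takes $v$ to $k^{-1}vk$. Hence it takes $F$ to $MFk$, for a unitary loop $M$, and $\beta$ to $k^{-1}\beta k$. It takes $B_0$ to $k^{-1}B_0b_0^{-1}$. Therefore
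\[
\gamma:=(FB_0)^{-1}\partial_{\bar\zeta}(FB_0)=B_0^{-1}\beta(\partial_{\bar\zeta})B_0
\]
is holomorphic on $\cD_r$, with $\|\gamma\|_r=O(e^{\delta'x})$ and $\gamma(\zeta+2\pi i)=b_0\gamma(\zeta)b_0^{-1}$.

\Step2 Fix $0<a<\delta'/2$. The kernel
\[
\kappa(\zeta)=\frac{e^{2a\zeta}-e^{a\zeta}}{\pi a\zeta^2}
\]
is a fundamental solution of $\partial_{\bar\zeta}$, and $\min(1,e^{-\delta'x})|\kappa|$ is integrable on $\C$. So if $\psi$ is supported in $\HH$ and $|\psi|\le e^{\delta'x}$, then $|\kappa*\psi|\le c\,e^{\delta'x_0}$ on $\HH$, with $c$ independent of $x_0$. Extend $\gamma$ by zero outside $\HH$. For $x_0\ll0$, the map
\[
X\longmapsto-\kappa*\Bigl(\frac{\ad X}{e^{\ad X}-1}\,\gamma\Bigr)
\]
is a contraction of a small ball of bounded continuous functions on $\HH$, with values in the twisted $\g^\C$-valued power series of finite norm $\|\cdot\|_r$. Let $X$ be the fixed point and $g=e^X$. Then $g_{\bar\zeta}=-\gamma g$, so $FB_0g$ is holomorphic in $\zeta$. The iterates starting from $0$ all satisfy $X(\zeta+2\pi i)=b_0X(\zeta)b_0^{-1}$, and hence so does $g$. Thus translation by $2\pi i$ takes $FB_0g$ to $MFB_0g\,b_0^{-1}$.

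\Step3 The loop $b_0$ is annihilated by a fixed polynomial with simple roots. Such elements of $G^\C$ form finitely many closed conjugacy classes, so $b_0(\lambda)$ stays in one class. For small $\lambda$ the implicit function theorem gives $b_0=e^{Y_0}b_0(0)e^{-Y_0}$, with a unique small $Y_0(\lambda)$ in the image of $\Ad b_0(0)-1$ on $\g^\C$. By uniqueness $Y_0$ is twisted. The semisimple element $b_0(0)$ of the connected group $K^\C$ is $e^{2\pi iT_1}$ for some $T_1\in\mathfrak k^\C$. Put $T_0=e^{Y_0}T_1e^{-Y_0}$. On a smaller circle,
\[
\Phi=FB_0\,g\,e^{\zeta T_0}\sim F
\]
is holomorphic and has the monodromy $M$. So $\Phi^{-1}d\Phi$ is a potential on the punctured disk. For each $\lambda$ all four factors have moderate growth, the first because $F^{-1}dF$ is bounded. This proves (i).
\end{proof}

\part{Constant mean curvature ends}

\section*{Outline of results}
In Section~\ref{sec:cmc} we show that a cylindrical metric forces a simple pole, and classify the regular singular CMC ends (Theorem~\ref{thm:main2}). In Section~\ref{sec:delaunay} we find those which are asymptotically Delaunay (Theorem~\ref{thm:delaunay}).

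\section{Classification of regular singular ends}\label{sec:cmc}

\subsection{The frame of an immersion}
Let $G=\SU_2$ and $s=\diag(1,-1)$. An untwisted loop $X$ as in~\cite{KRS} corresponds to the twisted loop $DX(\lambda^2)D^{-1}$, where $D=\diag(\lambda^{1/2},\lambda^{-1/2})$. After a homothety, a conformal CMC immersion $f$ into $\R^3=\mathfrak{su}_2$ is given by the Sym--Bobenko formula~\cite{Bobenko}
\[
f=\Sym F=\bigl(i\lambda F_\lambda F^{-1}+\tfrac i2FsF^{-1}\bigr)\big|_{\lambda=1},
\]
where $F$ is an extended frame of its Gauss map $\varphi$. The formula is unchanged under $F\mapsto Fk$, and constant left factors act by rigid motions. We may take $F$ in the \emph{standard form}
\[
F^{-1}dF=\Theta\,d\zeta-\Theta^*d\bar\zeta,\qquad
\Theta=\begin{pmatrix}u_\zeta/2&\lambda^{-1}e^u\\ \lambda^{-1}qe^{-u}&-u_\zeta/2\end{pmatrix}.
\]
Up to constant factors, the metric is $e^{2u}|d\zeta|^2$ and the Hopf differential is $q\,d\zeta^2$. The function $q$ is holomorphic, and
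\begin{equation}\label{eq:gauss}
u_{\zeta\bar\zeta}+e^{2u}-|q|^2e^{-2u}=0 .
\end{equation}
Any potential generating $F$ satisfies $q=-\det(\lambda\xi)|_{\lambda=0}$. If $f$ is defined on the punctured disk, then $u$ and $q$ are periodic and $F$ is closed. Its monodromy $M$ is determined up to sign, and acts as the identity motion. A \emph{CMC cylinder of finite type} is an immersion of $\C/2\pi i\Z$ with a frame of finite type and $q\ne0$.

We will twice use the following remark on the normalization~\eqref{eq:mu}.

\begin{lemma}\label{lem:odd}
If $\tr M=\pm2\cos2\pi\mu$, where $\mu\in\cM$ is odd and has a pole, then the eigenvalues of $L$ are $\mu$ and $-\mu$.
\end{lemma}

\begin{proof}
They are $\pm(\mu-t)$ for a constant $t$. Since $L$ is twisted, $(\mu-t)^2$ is even. So $t=0$.
\end{proof}

\subsection{Cylindrical metrics}

\begin{lemma}\label{lem:bounded}
If $u$ is bounded near $z=0$, then $F$ is generated by a potential with a simple pole, and by a holomorphic frame with monodromy $M$.
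\end{lemma}

\begin{proof}
Integrate~\eqref{eq:gauss} against translates of a bump function. This bounds the local $L^2$-norms of $q$, so $q$ is bounded. By elliptic regularity, so are the derivatives of $u$. With $H=\diag(e^{u/2},e^{-u/2})$ we have
\[
(FH)^{-1}\partial_{\bar\zeta}(FH)=-\lambda\beta,\qquad
\beta=\begin{pmatrix}0&\bar qe^{-2u}\\ e^{2u}&0\end{pmatrix}.
\]
The Cauchy transform $\mathcal P$ of a small $z$-disk is bounded from $|z|^{-4/3}L^\infty$ to $|z|^{-1/3}L^\infty$. So for small $\lambda$ the series
\[
g=\sum_{k\ge0}\lambda^k\bigl(\mathcal P\circ\bar z^{-1}\beta\bigr)^kI
\]
converges to a twisted solution of $g_{\bar\zeta}=\lambda\beta g$, with $\|g-I\|\le c|\lambda||z|^{-1/3}$. Interior estimates in the $\zeta$-plane give $g_\zeta=O(|z|^{-1/3})$.

The function $\det g$ is holomorphic in $z$ and is $O(|z|^{-2/3})$, so it extends over $z=0$. By the maximum principle it is $1+O(\lambda)$ uniformly. Then $\Phi=FHg/\sqrt{\det g}$ is a holomorphic frame with monodromy $M$. The single-valued holomorphic function $\lambda\Phi^{-1}\Phi_\zeta$ is $O(|z|^{-2/3})$, so it extends over $z=0$.
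\end{proof}

The next lemma is the gauging procedure of~\cite[\S2]{KRS}, carried out for germs at $\lambda=0$ and an arbitrary residue.

\begin{lemma}\label{lem:gauge}
Suppose that $\xi$ has a simple pole with residue $A$, and that $q$ is a nonzero constant. For every $N$, a gauge which is holomorphic near $(z,\lambda)=(0,0)$ brings $\xi$ to the form $A+O(z^N)$.
\end{lemma}

\begin{proof}
Let $\xi=A+z^kR+O(z^{k+1})$ with $k\geq1$. The gauge $\exp(z^kY)$, where $Y=-(k+\ad A)^{-1}R$, removes the term $z^kR$. It suffices to show that the twisted germ $Y$ is holomorphic at $\lambda=0$. Write $R=hA+R^\perp$ with $h=\tr(AR)/\tr(A^2)$. Since $q$ is constant and nonzero, $h$ is holomorphic and $h(0)=0$. With $\mu^2=-\det A=q\lambda^{-2}+O(1)$,
\[
-Y=\frac{hA}k+\frac{(k-\ad A)R^\perp}{k^2-4\mu^2},
\]
and both terms are holomorphic.
\end{proof}

\subsection{Asymptotics of immersions}

\begin{theorem}\label{thm:main2}
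Let $f$ be a conformal CMC immersion of a punctured disk into $\R^3$ which does not extend to a smooth map at $z=0$. The following are equivalent near $z=0$.
\begin{enumerate}
\item[(i)] $f$ is generated by a potential with a regular singularity.
\item[(ii)] $f$ is generated by a potential with a simple pole and a holomorphic frame with unitary monodromy.
\item[(iii)] The metric of $f$ lies between two positive multiples of $|dz/z|^2$.
\item[(iv)] $f-\widehat f=O^\infty(e^{\delta x})$ for some $\delta>0$ and some CMC cylinder $\widehat f$ of finite type.
\end{enumerate}
If they hold, the Hopf differential has a double pole. In a coordinate $z$ in which it is a constant multiple of $dz^2/z^2$, \emph{(iv)} holds for every $\delta>0$, with $\widehat f$ depending on $\delta$.
\end{theorem}

\begin{proof}
\Step1 Lemma~\ref{lem:bounded} shows that (iii) implies (ii), and (ii) implies (i). For the frame $\widehat F=\Uni\exp(\zeta\lambda^{d-1}\eta)$, the Laurent polynomial $\widehat F^{-1}\eta\widehat F$ has the same norm as $\eta$ on $\Sone$. Its lowest coefficient is $\alpha'(\partial_\zeta)$. So on a cylinder of finite type both $e^{u}$ and $|q|e^{-u}$ are bounded, and (iv) implies (iii).

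\Step2 Assume (i). Let $\widehat F$ be as in Theorem~\ref{thm:frames}, let $E=\widehat F^{-1}Fk$, and put $\widehat f=\Sym\widehat F$. As $\widehat F$ has the monodromy $M$, the map $\widehat f$ is periodic. At $\lambda=1$,
\[
f-\widehat f=\widehat F\bigl(iE_\lambda E^{-1}+\tfrac i2(EsE^{-1}-s)\bigr)\widehat F^{-1}=O^\infty(e^{\delta x}).
\]
Let $a,b$ be the off-diagonal entries of $\lambda A_0$ at $\lambda=0$, and let $B_0|_{\lambda=0}=\diag(\varrho,\varrho^{-1})$. The form $\alpha'$ of the model has the entries $a\varrho^2d\zeta$ and $b\varrho^{-2}d\zeta$, and $q\to ab$ as $z\to0$. If $ab\ne0$, then $\widehat f$ is an immersion, (iv) holds, and the Hopf differential of $f$ has a double pole.

Suppose $ab=0$. We claim that the model has finite energy on $\HH/2\pi i\Z$. This is clear if $a=b=0$. Otherwise let $e^v$ be the modulus of the nonzero entry of $\alpha'(\partial_\zeta)$. Then $v$ is periodic, its gradient is bounded by Corollary~\ref{cor:growth}, and $v_{\zeta\bar\zeta}+e^{2v}=0$ as in~\eqref{eq:gauss}. The divergence theorem gives $\int e^{2v}<\infty$, which proves the claim. So the Gauss map $\varphi$ has finite energy, and by~\cite{SU} it extends smoothly to $z=0$. Since $df$ is a linear combination of $d\varphi$ and $\varphi\times{*d\varphi}$ with constant coefficients, $f$ extends as well. This is excluded.

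\Step3 A quadratic differential with a double pole is a constant multiple of $dz^2/z^2$ in a suitable coordinate. Apply Lemmas~\ref{lem:bounded} and~\ref{lem:gauge} in that coordinate. The eigenvalues $\pm\mu$ of the residue $A$ are odd and have a pole at $\lambda=0$. On all small nonresonant circles the Frobenius method gives
\[
\Phi=Ce^{\zeta A}\bigl(I+O(z^N)\bigr),\qquad M=Ce^{2\pi iA}C^{-1}.
\]
By Lemma~\ref{lem:odd}, $L=CAC^{-1}$. So~\eqref{eq:limit} holds with $\delta_0=N$, and Step 2 applies with any $\delta<N$.
\end{proof}

\begin{remark}
In an arbitrary coordinate, (iv) holds with $\delta=1$, because the normalizing coordinate can be taken of the form $z(1+O(z))$. This is optimal when $dq/dz\ne0$ at $z=0$, since $q$ is constant on a cylinder of finite type.
\end{remark}

\begin{remark}\label{rem:wente}
Every CMC cylinder of finite type occurs in Theorem~\ref{thm:main2}, and it does so with a Delaunay potential; compare~\cite{DW,BP}. Indeed, let $\eta'=\lambda^{d-1}\eta$, and let $A=A^*$ be the twisted Delaunay residue with the same coefficient of $\lambda^{-1}$. Near $\lambda=0$, the function $h=(\det A/\det\eta')^{1/2}$ is holomorphic with $h(0)=1$, and $h\eta'=CAC^{-1}$ for a positive loop $C\in\Lambda_r$. Then $Ce^{\zeta A}\sim e^{\zeta\eta'}$. An annular cover of a Wente torus is an example which is neither proper nor asymptotically Delaunay.
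\end{remark}

\begin{remark}
Theorem~\ref{thm:frames} holds on arbitrarily large annuli and preserves the monodromy. It therefore also applies to CMC ends in $\mathbb S^3$, and in hyperbolic space with $|H|>1$, whose Sym formulas evaluate the frame at points of $\C^*$.
\end{remark}

\section{Delaunay ends}\label{sec:delaunay}

A \emph{Delaunay immersion} is a CMC immersion of $\C/2\pi i\Z$ with $q\neq0$ on which the translations in $y$ act by rotations. It may be multiply wrapped. We say that $M$ has a \emph{Delaunay trace} if
\begin{equation}\label{eq:trace}
\tr M=\pm2\cos2\pi\mu,\qquad \mu^2=q_0\lambda^{-2}+c_0+\bar q_0\lambda^2,\qquad c_0\ge2|q_0|>0 .
\end{equation}

\subsection{Decay of the bubbles}

\begin{lemma}\label{lem:bubbles}
Suppose that $f$ satisfies the conditions of Theorem~\ref{thm:main2}, and that $M$ has a Delaunay trace. Then the conformal factor $\widehat u$ of the model satisfies $\widehat u_y=O(e^{\kappa x})$ for some $\kappa>0$.
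\end{lemma}

\begin{proof}
\Step1 We may take the sign $+$ in~\eqref{eq:trace}. By Lemma~\ref{lem:odd},
\[
M_0=\cos(2\pi\mu)I+i\mu^{-1}\sin(2\pi\mu)A_0,\qquad \Pi^0_\pm=\tfrac12(I\pm A_0/\mu).
\]
So $A_0$ extends meromorphically to $\C^*$, with $A_0^*=A_0$, and is therefore rational. It has no poles on $\Sone$, where it is hermitian with bounded eigenvalues. At any pole $\lambda_1\in\cD_1^*$ we have $2\mu\in\Z\setminus\{0\}$. The pole is simple, because $\mu^2$ has no critical points off $\Sone$.

\Step2 The functions $h_\pm$ define a harmonic function $h(\lambda,\mu)$ on the curve~\eqref{eq:trace} over $\cD_1^*$. It has boundary values $0$, and $h-\Real\mu$ is bounded near $\lambda=0$. We show that $h\ne0$ over $\lambda_1$; this is the inequality $\tau<\Real\mu$ of~\cite{KRS}.

For this step rotate $\lambda$ so that $q_0>0$. By uniqueness, $h$ is odd in $\mu$ and invariant under $(\lambda,\mu)\mapsto(-\bar\lambda,\bar\mu)$. The points of $\cD_1^*$ with $\mu^2\le0$ lie on the imaginary axis, so $h$ vanishes there. On the complement of these points take the branch $\Real\mu>0$. There $h$ is bounded below, and has boundary values $0$ except at $\lambda=0$. So $h\ge0$. Each component of the complement contains $(0,1)$ or $(-1,0)$, on which $h$ is unbounded. So $h>0$ on the complement, which contains $\lambda_1$.

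\Step3 Let $R$ be the residue of $A_0$ at $\lambda_1$. It has rank one, since $\det A_0$ is holomorphic there. Apply Lemma~\ref{lem:growth} with a polynomial $p$ having a simple zero at $\lambda_1$. At this point $|\nu_\pm|=1$, and \emph{both} $p\,\Pi^0_+$ and $p\,\Pi^0_-$ are nonzero multiples of $R$. Hence $F_0^{-1}R$ and $RF_0$ are $O(e^{-|h||x|})$ at $\lambda_1$. As $R$ has rank one,
\[
\|F_0^{-1}RF_0\|=\|F_0^{-1}R\|\,\|RF_0\|/\|R\|=O(e^{-2|h||x|}).
\]
Now put $F_0$ in standard form. The rational function $Z=F_0^{-1}A_0F_0$ satisfies $Z^*=Z$, and we have shown that all its residues in $\C^*$ decay exponentially. At $\lambda=0$ it has the same principal part as $\Theta$, and its constant term is $z_0s$ for some function $z_0$. The coefficient of $\lambda^{-1}$ in $Z_\zeta=[Z,\Theta]$ gives $z_0=\widehat u_\zeta$. So $Z\,d\lambda/\lambda$ has the residues $\widehat u_\zeta s$ at $0$ and $-\widehat u_{\bar\zeta}s$ at $\infty$. The residue theorem gives the result.
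\end{proof}

\subsection{Asymptotically Delaunay immersions}

\begin{theorem}\label{thm:delaunay}
Let $f$ satisfy the conditions of Theorem~\ref{thm:main2}. Then $f$ is $C^\infty$-asymptotic to a Delaunay immersion $f_D$ if and only if its monodromy has a Delaunay trace. In this case $f-f_D=O^\infty(e^{\kappa x})$ for some $\kappa>0$, and the end is properly immersed. It is embedded near $z=0$ if $f_D$ is embedded.
\end{theorem}

\begin{proof}
On a Delaunay immersion $\Theta$ does not depend on $y$, so the monodromy is conjugate to $\exp 2\pi i(\Theta+\Theta^*)$. This satisfies~\eqref{eq:trace} with $q_0=q$ and $c_0=u_x^2/4+e^{2u}+|q|^2e^{-2u}$. The trace of the holonomy of $F^{-1}dF$ around a circle $x=\mathrm{const}$ does not depend on $x$. So if $f$ is asymptotic to $f_D$, their monodromies have the same trace.

Conversely, assume~\eqref{eq:trace}. It suffices to treat the model $\widehat f$, with its frame $\widehat F$ in standard form. We allow $\kappa>0$ to decrease from line to line. The function $\widehat u$ is bounded, and $\widehat u_y$ solves the linearization of~\eqref{eq:gauss}. By Lemma~\ref{lem:bubbles} and elliptic regularity, $\widehat u_y=O^\infty(e^{\kappa x})$. So $v(x)=\widehat u(x,0)$ satisfies
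\[
v''+W'(v)=O(e^{\kappa x}),\qquad W(v)=2e^{2v}+2|q|^2e^{-2v}.
\]
The energy $\frac12v'^2+W(v)$ converges exponentially. If its limit is the nondegenerate minimum of $W$, then $v$ converges exponentially to the equilibrium. Otherwise, in action--angle variables the action converges exponentially, and the derivative of the angle converges exponentially to a constant. In both cases there is a solution $u_D(x)$ of~\eqref{eq:gauss} with $\widehat u-u_D=O(e^{\kappa x})$. Elliptic regularity extends this to the derivatives.

Let $F_D$ be a standard frame for $(u_D,q)$, and restrict to $\lambda\in\Sone$ and $|y|\le4\pi$. There $\widehat F$ and $F_D$ are unitary, and their $\lambda$-derivatives are $O(|x|)$. We have
\[
d(\widehat FF_D^{-1})=\widehat F\,(\widehat F^{-1}d\widehat F-F_D^{-1}dF_D)\,F_D^{-1}.
\]
So $\widehat FF_D^{-1}$ converges exponentially in $C^1(\Sone)$. After multiplying $F_D$ on the left by the limit, we may assume that the limit is $I$. Then $F_D$ has the same monodromy as $\widehat F$, so $f_D=\Sym F_D$ is periodic, and $\widehat f-f_D=O^\infty(e^{\kappa x})$. The translations in $y$ act on $f_D$ by a periodic one-parameter group of rigid motions, that is, by rotations. So $f_D$ is a Delaunay immersion.

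Finally, $f_D$ is proper and is periodic along its axis. Hence $f$ is proper, and near $z=0$ it is a normal graph over $f_D$ which tends to $0$ in $C^1$. This gives the last assertion.
\end{proof}

\begin{corollary}
Let a CMC immersion $f$ of a punctured disk be generated by a potential with a simple pole of residue $A$, and by a holomorphic frame with unitary monodromy. Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $A$ is a Delaunay residue, that is, $A=A^*$ and $\det A$ has a double pole at $\lambda=0$;
\item[(b)] $A$ is arbitrary, the potential and the frame are defined for $r=1$, and $f$ does not extend smoothly to $z=0$.
\end{enumerate}
Then $f$ converges exponentially, with all derivatives, to a Delaunay immersion.
\end{corollary}

\begin{proof}
The monodromy of the holomorphic frame is $\pm M$, and its trace is $2\cos2\pi\mu$ with $\mu^2=-\det A$. In case (a) the Hopf differential has a double pole, so $f$ does not extend smoothly, and~\eqref{eq:trace} holds. In case (b), unitarity makes $\mu$ real on $\Sone$. The function $\mu^2$ is even, holomorphic on $\cD_1^*$ and nonnegative on $\Sone$. By Theorem~\ref{thm:main2} it has a double pole at $0$. By reflection it has the form~\eqref{eq:trace}. Apply Theorem~\ref{thm:delaunay}.
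\end{proof}

\begin{thebibliography}{99}

\bibitem{Bobenko} A. I. Bobenko, \emph{Constant mean curvature surfaces and integrable equations}, Russian Math. Surveys \textbf{46} (1991), no.~4, 1--45.

\bibitem{BP} F. E. Burstall and F. Pedit, \emph{Dressing orbits of harmonic maps}, Duke Math. J. \textbf{80} (1995), 353--382.

\bibitem{DH} J. Dorfmeister and G. Haak, \emph{On constant mean curvature surfaces with periodic metric}, Pacific J. Math. \textbf{182} (1998), 229--287.

\bibitem{DM} J. F. Dorfmeister and H. Ma, \emph{Minimal Lagrangian surfaces in $\C P^2$ via the loop group method, Part II: The general case}, arXiv:2405.03246.

\bibitem{DPW} J. Dorfmeister, F. Pedit and H. Wu, \emph{Weierstrass type representation of harmonic maps into symmetric spaces}, Comm. Anal. Geom. \textbf{6} (1998), 633--668.

\bibitem{DW} J. Dorfmeister and H. Wu, \emph{Constant mean curvature surfaces and loop groups}, J. Reine Angew. Math. \textbf{440} (1993), 43--76.

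\bibitem{HKS} L. Hauswirth, M. Kilian and M. U. Schmidt, \emph{Properly embedded minimal annuli in $\mathbb S^2\times\R$}, arXiv:1210.5953.

\bibitem{KRS} M. Kilian, W. Rossman and N. Schmitt, \emph{Delaunay ends of constant mean curvature surfaces}, Compos. Math. \textbf{144} (2008), 186--220.

\bibitem{KKS} N. Korevaar, R. Kusner and B. Solomon, \emph{The structure of complete embedded surfaces with constant mean curvature}, J. Differential Geom. \textbf{30} (1989), 465--503.

\bibitem{McIntosh} I. McIntosh, \emph{Global solutions of the elliptic 2D periodic Toda lattice}, Nonlinearity \textbf{7} (1994), 85--108.

\bibitem{PS} U. Pinkall and I. Sterling, \emph{On the classification of constant mean curvature tori}, Ann. of Math. \textbf{130} (1989), 407--451.

\bibitem{vdPS} M. van der Put and M. F. Singer, \emph{Galois theory of linear differential equations}, Springer, 2003.

\bibitem{Raujouan} T. Raujouan, \emph{On Delaunay ends in the DPW method}, Indiana Univ. Math. J. \textbf{69} (2020), 2365--2393.

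\bibitem{SU} J. Sacks and K. Uhlenbeck, \emph{The existence of minimal immersions of $2$-spheres}, Ann. of Math. \textbf{113} (1981), 1--24.

\bibitem{Schmid} W. Schmid, \emph{Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. \textbf{22} (1973), 211--319.

\bibitem{Traizet} M. Traizet, \emph{Construction of constant mean curvature $n$-noids using the DPW method}, arXiv:1709.00924.

\end{thebibliography}

\end{document}
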